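\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
\LARGE \textbf{Perturbations of almost commuting squares and the Jones index}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent \textsc{Abstract.}
We ask when an almost commuting square of tracial von Neumann algebras
is uniformly close to a commuting square. For a subfactor of finite
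index, all almost commuting squares having it as an upper side can be
corrected if and only if the index is less than four. In that case the
correction is made by a unitary, with a linear estimate, and the other
two algebras are arbitrary. At index four there are counterexamples in
matrix algebras, in which one of the subalgebras is $M_2(\mathbb C)$.
They answer a question of Ranard, Walter and Witteveen in the negative.

\section{Introduction}

Commuting squares go back to the work of Popa \cite{Popa1} in 1983. Two
subalgebras of a tracial von Neumann algebra form a commuting square
with their intersection when the trace preserving conditional
expectations onto them commute. The notion has become a basic tool in
the index theory of Jones \cite{Jones}, see \cite{GHJ} and \cite{EK}.
Its stability can be measured in the metric of Kadison and Kastler
\cite{KK}. Christensen \cite{Chris} proved that close subalgebras of a
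finite von Neumann algebra are conjugate by a unitary near the identity.
So a small perturbation of a pair of subalgebras changes only their
relative position.

Recently Ranard, Walter and Witteveen \cite{RWW} met almost commuting
expectations in their work on approximate quantum cellular automata.
Using the approximate C$^*$-algebras of Kitaev \cite{Kitaev}, they showed
that two subalgebras of a matrix algebra whose expectations almost
commute have an approximate intersection, with estimates independent of
the dimension. They left open whether there are nearby subalgebras whose
expectations commute exactly \cite[Section 6]{RWW}. In a fixed dimension
this follows from compactness, and the point is to have a uniform
estimate. Isolation and finiteness theorems for commuting squares were
obtained by Nicoara \cite{Nicoara} and Hall--Nicoara \cite{HN}, but they
concern squares which commute exactly from the start.

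In this paper we answer the question in the negative, and we find the
index at which stability breaks down. Our counterexample consists of two
subfactors of $M_{2n}(\mathbb C)$, isomorphic to $M_n(\mathbb C)$ and
$M_2(\mathbb C)$. The commutator of their expectations has completely
bounded norm at most $18/n$, while the pair stays at a fixed distance
from all pairs with commuting expectations. The first subfactor has
index four. In contrast, an almost commuting square with an upper side
of scalar index less than four becomes a commuting square after a small
unitary rotation. No amenability, factoriality or nondegeneracy is
assumed. For a subfactor of type II$_1$ with finite index, stability
holds if and only if the index is less than four. At every finite index
not less than four, a single projection already gives a counterexample.

The obstruction in matrix algebras is a signature, of the kind used for
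almost commuting matrices by Choi \cite{Choi} and Hastings--Loring
\cite{HL}. The obstruction for II$_1$ factors comes from the gaps in the
set of relative dimensions found by Popa \cite{Popa2}. For the positive
result we attach finite tails to the lower inclusion, until the square
gives an approximate biunitary connection in the sense of Ocneanu
(see \cite{EK}). Then we correct the connection by averaging over the
Temperley--Lieb fusion category.

Our positive result assumes that the smallest algebra of the square is
given as a common subalgebra of the two middle ones. In the
counterexamples this algebra is $\mathbb C$. We do not treat subfactors
of infinite index.

\section{Commuting squares and index for tracial algebras}

Let $M$ be a von Neumann algebra with a faithful normal tracial state
$\tau$. A subalgebra always means a von Neumann subalgebra containing
the unit. We write $E_A$ for the $\tau$-preserving conditional
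expectation onto a subalgebra $A$, and $d(A,B)$ for the Hausdorff
distance between the unit balls of $A$ and $B$ in the operator norm. We
say that $A$ and $B$ are {\it in commuting position} if
$E_AE_B=E_BE_A$. This product is then equal to $E_{A\cap B}$.

\begin{defn}\upshape
Let $A$, $B$ and $C$ be subalgebras of $M$ with $C\subset A\cap B$. We
call $(C,A,B,M)$ an {\it $\varepsilon$-commuting square} if
\[
\|E_AE_B-E_C\|_{\cb}\le\varepsilon .
\]
For $\varepsilon=0$ it is a {\it commuting square}. In that case $A$ and
$B$ are in commuting position and $C=A\cap B$.
\end{defn}

The first part of the following lemma is due to Christensen
\cite[Theorem 4.1]{Chris}.

\begin{lemma}\label{lem:chris}
There are absolute constants $\gamma_0,K_0>0$ with the following
properties.
\begin{enumerate}
\item If $A$ and $\tilde A$ are subalgebras of $M$ with
$d(A,\tilde A)<\gamma_0$, then $\tilde A=uAu^*$ for a unitary $u\in M$
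with $\|u-1\|\le K_0\,d(A,\tilde A)$.
\item Suppose that $d(A,\tilde A)<\gamma$ and $d(B,\tilde B)<\gamma$,
where $\gamma\le\gamma_0$, and that $\tilde A$ and $\tilde B$ are in
commuting position. Then $A$ and $vBv^*$ are in commuting position for a
unitary $v\in M$ with $\|v-1\|\le 2K_0\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), write $\tilde A=u_1Au_1^*$ and $\tilde B=u_2Bu_2^*$ by (1), and
put $v=u_1^*u_2$.
\end{proof}

\begin{lemma}\label{lem:cb}
Let $A$ and $B$ be subalgebras of $M$, with $B$ finite dimensional. Let
$1,b_1,\dots,b_l$ be a $\tau$-orthonormal basis of $B$ consisting of
self-adjoint elements. Then $\|E_AE_B-E_{\mathbb C}\|_{\cb}$ and
$\|E_BE_A-E_{\mathbb C}\|_{\cb}$ are both at most
$\sum_j\|b_j\|\,\|E_A(b_j)\|$.
\end{lemma}

\begin{proof}
The two maps send $x$ to $\sum_j\tau(b_jx)E_A(b_j)$ and
$\sum_j\tau(E_A(b_j)x)b_j$, respectively. A functional $\tau(y\,\cdot)$
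has completely bounded norm at most $\|y\|$.
\end{proof}

We recall the index in the language of bimodules, see \cite{PP} and
\cite{BDH}. Bimodules are Hilbert spaces with commuting normal actions,
and intertwiners are bounded. We often denote the relative tensor
product by juxtaposition, and we omit its associativity and unit
isomorphisms.

An inclusion $N\subset M$ has {\it finite index} if the multiplication
\[
m_M:L^2(M)\otimes_NL^2(M)\to L^2(M),\qquad x\otimes y\mapsto xy,
\]
is bounded. By the definition of the inner product, $\|m_M\|^2\le\lambda$
if and only if $\lambda E_N-\mathrm{id}$ is completely positive. We put
$\Ind(N\subset M)=m_Mm_M^*$. This element of the center $Z(M)$ is at
least $1$, and equals $\sum_ju_ju_j^*$ for any orthonormal
Pimsner--Popa basis $\{u_j\}$, which may be infinite. Hence the dimension
of right modules with respect to $\tau$ satisfies
\begin{equation}\label{eq:dim}
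\dim\,(pL^2(M))_N=\sum_j\tau(u_j^*pu_j)=\tau\big(p\Ind(N\subset M)\big)
\end{equation}
for every projection $p\in M$. Also
$\dim\,(H\otimes_NL^2(M))_M=\dim H_N$ for every right $N$-module $H$. The
index is a scalar when $M$ is a factor, and it is the Jones index
$[M:N]$ for II$_1$ factors. For $M=M_n(\mathbb C)$, formula
\eqref{eq:dim} shows that it is the linear dimension of $N'\cap M$.

\begin{defn}\upshape
Let $\delta>0$. A {\it $\delta$-duality} over a finite von Neumann
algebra $Q$ is a $Q$-$Q$ bimodule $Y$ with an intertwiner
$r_Y:L^2(Q)\to YY$ such that
\[
r_Y^*r_Y=\delta,\qquad (r_Y^*\otimes1_Y)(1_Y\otimes r_Y)=1_Y .
\]
\end{defn}

Suppose that $N\subset M$ has scalar index $\delta^2$, and let
$\iota_M:L^2(N)\to L^2(M)$ be the inclusion. Then
\begin{equation}\label{eq:Y}
Q=N\oplus M,\quad Y={}_NL^2(M)_M\oplus{}_ML^2(M)_N,\quad
r_Y=\delta^{1/2}\iota_M\oplus\delta^{-1/2}m_M^*
\end{equation}
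is a $\delta$-duality, because $m_M(1\otimes x)=x=m_M(x\otimes1)$. The
functor $H\mapsto HY$ induces right $N$-modules to $M$ and restricts
right $M$-modules to $N$. Put $\Dim H=\delta^{-1}\dim H_N$ for a right
$N$-module and $\Dim H=\dim H_M$ for a right $M$-module. Then by
\eqref{eq:dim},
\begin{equation}\label{eq:Dim}
\Dim(HY)=\delta\Dim H .
\end{equation}

Let $Y$ be any $\delta$-duality. For intertwiners $f:H'\to HY$ and
$T:HY\to HY$, define the {\it rotation} $f^\vee:H\to H'Y$ and the
{\it partial trace} $\Tr T:H\to H$ by
\[
f^\vee=(f^*\otimes1_Y)(1_H\otimes r_Y),\qquad
\Tr T=(1_H\otimes r_Y^*)(T\otimes1_Y)(1_H\otimes r_Y).
\]
The rotation is conjugate linear, and the definitions give
\begin{equation}\label{eq:rot}
f^{\vee\vee}=f,\qquad \|f^\vee\|\le\delta^{1/2}\|f\|,\qquad
(f^\vee)^*f^\vee=\Tr(ff^*),\qquad \Tr1=\delta .
\end{equation}

The translates of $\delta^{-1}r_Yr_Y^*$ in the tensor powers of $Y$ are
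projections satisfying the Jones relations. Hence, if $\delta<2$, then
$\delta=2\cos(\pi/h)$ for an integer $h\ge3$ by \cite{Jones} and
\cite{Wenzl}. In this case we put $[k]=\sin(k\pi/h)/\sin(\pi/h)$, and we
denote by $\cT$ the Temperley--Lieb category with loop value $\delta$,
taken modulo negligible morphisms and completed by direct sums and
subobjects. It is a unitary fusion category with unit $\one$, generated
by a simple object $\sigma$ and a cup $r:\one\to\sigma\sigma$. The partial
trace is faithful by \eqref{eq:rot}, so negligible morphisms act as zero
on the powers of $Y$. Thus every $\delta$-duality defines a unitary
tensor functor on $\cT$ with $\sigma\mapsto Y$ and $r\mapsto r_Y$. We
omit this functor from the notation. We refer to \cite{NT} for
C$^*$-tensor categories.

The next two examples show that an almost commuting square can be far
from commuting position. The first uses the special form of $2\times2$
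block unitaries with unitary transpose, compare \cite{DNP}.

\begin{exam}\label{ex:spin}\upshape
Let $n\ge10$, $M=M_2(\mathbb C)\otimes M_n(\mathbb C)$ and
$N=1\otimes M_n(\mathbb C)$. For $w=(w_{jk})\in M$, let $w^t=(w_{kj})$ be
its transpose as a $2\times2$ block matrix, and put
\[
w^\natural=2E_N(w)-w=
\begin{pmatrix}w_{22}&-w_{12}\\-w_{21}&w_{11}\end{pmatrix}=Jw^tJ^*,
\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
For $x\in M_2(\mathbb C)\otimes1$ we have
\begin{equation}\label{eq:transpose}
E_N(wxw^*)-\tau(x)=E_N\big(x^t(w^t(w^t)^*-1)\big),
\end{equation}
as one checks on matrix units. This has norm at most
$\|x\|\,\|w^\natural(w^\natural)^*-1\|$, and it vanishes for all $x$ if and
only if $w^\natural$ is unitary.

Let $SU(2)$ act irreducibly on $\mathbb C^2$ and $\mathbb C^n$. Their
tensor product has two irreducible summands, of dimensions $n+1$ and
$n-1$. Let $S\in M$ be $1$ on the first and $-1$ on the second. Schur's
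lemma gives $E_N(S)=\tau(S)=1/n$. Define
\[
u=\frac{1+iS}{\sqrt2},\qquad B=u(M_2(\mathbb C)\otimes1)u^* .
\]
Then $u^\natural=(1-i(S-2/n))/\sqrt2$, so that
$u^\natural(u^\natural)^*-1=-2S/n+2/n^2$ has norm at most $3/n$. Therefore
\begin{equation}\label{eq:spin}
\|E_N(b)-\tau(b)\|\le\frac3n\|b\|,\qquad b\in B .
\end{equation}
By Lemma \ref{lem:cb}, applied to the conjugates of the Pauli matrices,
$(\mathbb C,N,B,M)$ is a $(9/n)$-commuting square and
$\|E_NE_B-E_BE_N\|_{\cb}\le18/n$.

We claim that $N$ and $vBv^*$ are not in commuting position for any
unitary $v$ with $\|v-1\|\le1/8$. Assume the contrary. By
\eqref{eq:spin}, an element $y\in vBv^*$ of trace zero satisfies
$\|E_N(y)\|\le(3/n+1/4)\|y\|$. Hence $N\cap vBv^*=\mathbb C$, and $E_N$
agrees with $\tau$ on $vBv^*$. Since
\[
\|\sqrt2E_N(vu)-1\|\le\frac{\sqrt2}8+\frac1{10}<0.28,
\]
we can write $E_N(vu)=ag$, where $a\in N$ is positive and invertible and
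$g\in N$ is a unitary with $\|g-1\|<0.56$. Put $w=vug^*$. Then
\[
w(M_2(\mathbb C)\otimes1)w^*=vBv^*,\qquad E_N(w)=a,\qquad
\|w-u\|<0.685<\frac1{\sqrt2}.
\]
By \eqref{eq:transpose}, $2a-w$ is unitary as well as $w$. This gives
\[
aw+w^*a=2a^2=aw^*+wa .
\]
Write $w=R+iT$ with $R$ and $T$ self-adjoint. Adding the two equations,
we get $a(R-a)+(R-a)a=0$, and so $R=a$. Thus $T^2=1-a^2\in N$, and
$E_N(T)=0$ because $E_N(w)$ is self-adjoint. As
$\|T-S/\sqrt2\|<1/\sqrt2$, the matrix $T$ has $n+1$ positive and $n-1$
negative eigenvalues. We reach the contradiction
\[
\frac1n=\tau(T|T|^{-1})=\tau(E_N(T)|T|^{-1})=0 .
\]
\end{exam}

\begin{exam}\label{ex:proj}\upshape
Let $N\subset M$ be II$_1$ factors of index $\lambda$, where
$4\le\lambda<\infty$. Define
\[
t_0=0,\qquad t_{k+1}=\frac1{\lambda(1-t_k)} .
\]
This sequence increases strictly and stays below $1/2$, so
$t_{k+1}-t_k\to0$. Popa \cite{Popa2} showed that the following hold for
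every subfactor of index $\lambda$ and every $k\ge0$.
\begin{enumerate}
\item[(a)] There is a projection $p\in M$ with $E_N(p)=t_k1$.
\item[(b)] There is no projection $p\in M$ with $E_N(p)=s1$ and
$t_k<s<t_{k+1}$.
\end{enumerate}
We recall the short argument. If $E_N(p)=s1$ with $s>0$, and $e_N$ is the
Jones projection, then $p'=s^{-1}pe_Np$ is a projection. Its expectation
for the subfactor $pMp\subset p\langle M,e_N\rangle p$, which has index
$\lambda$, is the scalar $1/(\lambda s)$. So $p-p'$ has expectation
$1-1/(\lambda s)$. The map $s\mapsto1-1/(\lambda s)$ sends
$(t_k,t_{k+1})$ onto $(t_{k-1},t_k)$ for $k\ge1$, and is negative on
$(t_0,t_1)$. This proves (b). We prove (a) by induction. Amplify
$N\subset M$ by $(1-t_k)^{-1}$, and write the result as a basic
construction $N_0\subset\langle N_0,e_P\rangle$ for a subfactor
$P\subset N_0$. By induction there is a projection $q\in N_0$ with
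$E_P(q)=1-t_k$. Then $(1-t_k)^{-1}qe_Pq$ has expectation $t_{k+1}$ for the
subfactor cut down by $q$, which is isomorphic to $N\subset M$.

Now let $k\ge1$, and let $f\in N$ be a projection of trace $1/2$. Applying
(a) to the subfactors cut down by $f$ and $1-f$, we find a projection
$p\in M$ with
\[
E_N(p)=t_kf+t_{k+1}(1-f).
\]
Put $s=\tau(p)=(t_k+t_{k+1})/2$ and $B=\mathbb Cp+\mathbb C(1-p)$. Note that
$1/\lambda<s<1/2$. Lemma \ref{lem:cb} with $b_1=(p-s)/\sqrt{s(1-s)}$ shows
that $(\mathbb C,N,B,M)$ is an $\varepsilon_k$-commuting square and
$\|E_NE_B-E_BE_N\|_{\cb}\le2\varepsilon_k$, where
$\varepsilon_k=\lambda(t_{k+1}-t_k)/2$.

Suppose that $N$ and $vBv^*$ are in commuting position for a unitary
$v\in M$. If their intersection were $\mathbb C$, then $E_N(vpv^*)=s1$,
contrary to (b). Hence $vpv^*\in N$, and
\[
2\|v-1\|\ge\|vpv^*-p\|\ge\|vpv^*-E_N(p)\|\ge1-t_{k+1}>\frac12 .
\]
Thus $\|v-1\|>1/4$, although $\varepsilon_k\to0$.
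\end{exam}

\section{Perturbations}

Throughout Lemmas \ref{lem:mu}--\ref{lem:tails} we fix
$\delta=2\cos(\pi/h)$. The letter $K$ stands for constants which depend
only on $\delta$ and may change from line to line. ``Small'' means less
than a positive number depending only on $\delta$. Two simple
observations come first.

\begin{lemma}\label{lem:mu}
Let $N\subset M$ have index $\delta^2$, and let $(C,N,B,M)$ be an
$\varepsilon$-commuting square with $\varepsilon\le1/8$. Then $C\subset B$
has finite index, and $b\otimes x\mapsto bx$ extends to a $B$-$N$
intertwiner
\[
\mu:L^2(B)\otimes_CL^2(N)\to L^2(M)\quad\text{with}\quad
\|\mu^*\mu-1\|\le8\varepsilon .
\]
\end{lemma}

\begin{proof}
We apply expectations to matrices entrywise. Let $y$ be a positive
matrix over $B$. For $t>0$, put $c=E_C(y)+t1$ and $y'=c^{-1/2}yc^{-1/2}$.
Then $\|E_C(y')\|\le1$, and so
\[
\|y'\|\le4\|E_N(y')\|\le4(1+\varepsilon\|y'\|).
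\]
Hence $\|y'\|\le8$ and $\|E_N(y')-E_C(y')\|\le8\varepsilon$. Both
expectations are $C$-bimodule maps. Multiplying by $c^{1/2}$ on both
sides and letting $t\to0$, we obtain
\[
(1-8\varepsilon)E_C(y)\le E_N(y)\le(1+8\varepsilon)E_C(y).
\]
For $y=(b_j^*b_k)_{j,k}$ this is the estimate for $\mu$. It also gives
$y\le4E_N(y)\le8E_C(y)$, so the index of $C\subset B$ is finite.
\end{proof}

For an object $a$ of $\cT$, let $d_a$ be its dimension and let
$r_a:\one\to a\bar a$ be part of a standard solution of the conjugate
equations, so that $r_a^*r_a=d_a$. Let $\cT$ act on the right of bimodules
through a $\delta$-duality. For an intertwiner $T:Ha\to H'a$ put
\[
\Tr_aT=(1_{H'}\otimes r_a^*)(T\otimes1_{\bar a})(1_H\otimes r_a).
\]
A family of intertwiners $T_c:Hc\to H'c$, indexed by the objects of $\cT$,
is {\it natural} if $T_{c'}(1\otimes g)=(1\otimes g)T_c$ for all morphisms
$g:c\to c'$. Its average is
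\[
\Av_cT_c=\Big(\sum_cd_c^2\Big)^{-1}\sum_cd_c\Tr_cT_c\ :\ H\to H',
\]
where the sums run over representatives of the simple objects. We have
$\|\Av_cT_c\|\le\sup_c\|T_c\|$ and $\Av_c(f\otimes1_c)=f$. Factors of the form
$f\otimes1_c$ can be pulled out of the average on either side. The
following invariance is the well known identity behind Ocneanu rigidity,
see \cite{ENO}.

\begin{lemma}\label{lem:mean}
For every natural family $T$ and every object $a$ of $\cT$,
\[
\Av_cT_{ac}=(\Av_cT_c)\otimes1_a .
\]
\end{lemma}

\begin{proof}
For simple objects $c$ and $e$, let $g$ run over a basis of
$\mathrm{Hom}(e,ac)$ consisting of isometries with orthogonal ranges.
Define $\tilde g:\bar c\to\bar ea$ by
\[
(1_e\otimes\tilde g^*)(r_e\otimes1_a)=(g^*\otimes1_{\bar c})(1_a\otimes r_c).
\]
Frobenius reciprocity $g\mapsto\tilde g$ is unitary for the inner products
given by the categorical trace. So the maps $(d_c/d_e)^{1/2}\tilde g$ form
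a basis of $\mathrm{Hom}(\bar c,\bar ea)$ consisting of isometries with
orthogonal ranges, and $\sum_{c,g}d_c\,\tilde g\tilde g^*=d_e1_{\bar ea}$ for
each $e$. By naturality,
$T_{ac}=\sum_{e,g}(1\otimes g)T_e(1\otimes g^*)$. Therefore
\begin{align*}
\sum_cd_c\Tr_cT_{ac}
&=\sum_{c,e,g}d_c\,(1\otimes r_e^*\otimes1_a)
(T_e\otimes\tilde g\tilde g^*)(1\otimes r_e\otimes1_a)\\
&=\sum_ed_e(\Tr_eT_e)\otimes1_a .\qedhere
\end{align*}
\end{proof}

Let $X$ and $Y$ be $\delta$-dualities over $D$ and $Q$, and let $Z$ be a
$D$-$Q$ bimodule. The {\it defect} of a unitary intertwiner $U:ZY\to XZ$ is
\[
\eta(U)=\|(U\otimes1_Y)(1_Z\otimes r_Y)-(1_X\otimes U^*)(r_X\otimes1_Z)\| .
\]
The condition $\eta(U)=0$ is the biunitarity of a connection. The proof
of stability rests on two lemmas. The first one corrects a connection of
small defect. It adapts the iteration used for compact and amenable
groups by Grove--Karcher--Ruh \cite{GKR} and Kazhdan \cite{Kazhdan}. The
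mean is now a finite sum supplied by the index, as in the construction
of intertwiners from a quasi-basis by Ino--Watatani \cite{IW}.

\begin{lemma}\label{lem:connection}
If $\eta=\eta(U)$ is small, then there is a unitary intertwiner
$W:ZY\to XZ$ such that $\eta(W)=0$ and $\|W-U\|\le K\eta$.
\end{lemma}

\begin{proof}
Let $\cT$ act on the left of $Z$ through $X$ and on the right through $Y$.
Define unitaries $U^{(k)}:Z\sigma^k\to\sigma^kZ$ by $U^{(0)}=1$, $U^{(1)}=U$ and
$U^{(k+l)}=(1\otimes U^{(l)})(U^{(k)}\otimes1)$. Then
\[
\|U^{(2)}(1\otimes r)-r\otimes1\|=\|(r^*\otimes1)U^{(2)}-1\otimes r^*\|=\eta .
\]
A morphism $g:\sigma^k\to\sigma^l$ is a linear combination of products of
cups and caps. Hence
\begin{equation}\label{eq:almostnat}
\|U^{(l)}(1\otimes g)-(g\otimes1)U^{(k)}\|\le K_g\eta ,
\end{equation}
where $K_g$ depends only on $g$. We use this for finitely many $g$, chosen
in $\cT$ once and for all.

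For each simple $c$ choose an isometry $j_c:c\to\sigma^{k(c)}$, taking the
identity for $c=\one$ and $c=\sigma$. Put
\[
V_c=(j_c^*\otimes1)U^{(k(c))}(1\otimes j_c):Zc\to cZ .
\]
By \eqref{eq:almostnat} for $j_cj_c^*$, both $V_c^*V_c$ and $V_cV_c^*$ are
within $K\eta$ of the identity. Taking direct sums, we extend $V$ to a
family $V_a:Za\to aZ$ which is natural, that is,
$V_b(1\otimes g)=(g\otimes1)V_a$ for all $g:a\to b$. For any such family put
\[
\theta(V)=\sup_{a,b}\|V_{ab}-(1_a\otimes V_b)(V_a\otimes1_b)\| .
\]
By naturality the supremum is attained at simple objects. Let $a,b,e$ be
simple and let $g:e\to ab$ be an isometry from a fixed decomposition of
$ab$. Then \eqref{eq:almostnat} for $(j_a\otimes j_b)gj_e^*$ shows that
$(1\otimes V_b)(V_a\otimes1)(1\otimes g)$ is within $K\eta$ of
$(g\otimes1)V_e=V_{ab}(1\otimes g)$. Thus $\theta(V)\le K\eta$.

Next let $V$ be any natural family of invertible intertwiners with
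$\|V_a^{-1}\|\le2$ for all $a$, and let $\theta=\theta(V)$. Define
\[
T^a_c=(1_a\otimes V_c^{-1})V_{ac}:Zac\to aZc,\qquad
V'_a=\Av_cT^a_c,\qquad \Delta^a_c=T^a_c-V'_a\otimes1_c .
\]
These families are natural in each variable. Since
$\|T^a_c-V_a\otimes1_c\|\le2\theta$, we have
\[
\|V'_a-V_a\|\le2\theta,\qquad\|\Delta^a_c\|\le4\theta,\qquad
\Av_c\Delta^a_c=0 .
\]
By Lemma \ref{lem:mean}, also $\Av_c\Delta^a_{bc}=0$. Average the identity
$T^{ab}_c=(1_a\otimes T^b_c)T^a_{bc}$ over $c$. The two terms which are linear
in $\Delta$ vanish, and we get
\[
V'_{ab}=(1_a\otimes V'_b)(V'_a\otimes1_b)
+\Av_c\big((1_a\otimes\Delta^b_c)\Delta^a_{bc}\big).
\]
Hence $\theta(V')\le16\theta^2$.

For small $\eta$, the family constructed from $U$ satisfies
$\|V_a^{-1}\|\le4/3$ and $\theta(V)\le1/32$. Iterate $V\mapsto V'$. Each step at
least halves $\theta$, and the total change is at most $4\theta(V)\le1/8$, so
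the bound $2$ for the inverses is kept. The iterates converge in norm to
a natural family $\Pi$ of invertible intertwiners with
\[
\Pi_{ab}=(1_a\otimes\Pi_b)(\Pi_a\otimes1_b),\qquad\|\Pi_a-V_a\|\le K\eta .
\]
In particular $\Pi_\one$ is an invertible idempotent, so $\Pi_\one=1$.

Finally put $S=\Av_c(\Pi_c^*\Pi_c)$. This is a positive intertwiner of $Z$
with $\|S-1\|\le K\eta$. Lemma \ref{lem:mean} gives
\[
S\otimes1_a=\Av_c(\Pi_{ac}^*\Pi_{ac})=\Pi_a^*(1_a\otimes S)\Pi_a .
\]
Therefore $W_a=(1_a\otimes S^{1/2})\Pi_a(S^{-1/2}\otimes1_a)$ is an invertible
isometry. The family $(W_a)$ is again natural and multiplicative, and
$W_\one=1$. Put $W=W_\sigma$. Then $\|W-U\|\le K\eta$, and naturality for
$r:\one\to\sigma\sigma$ means that $\eta(W)=0$.
\end{proof}

The map $\mu$ of Lemma \ref{lem:mu} need not be onto, so an almost
commuting square does not yet give a connection. The second lemma
supplies the missing bimodules. It is a bimodule form of Popa's recursion
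in Example \ref{ex:proj}. Let $Q$ and $Y$ be as in \eqref{eq:Y}, and consider
the $B$-$Q$ bimodules
\[
H_{-1}=L^2(B)\otimes_CL^2(N),\qquad H_0={}_BL^2(M)_M .
\]
Then $\mu$ maps $H_{-1}$ to $H_0Y$. The adjoint of its rotation sends
$b\otimes x\in L^2(B)\otimes_CL^2(M)=H_{-1}Y$ to $\delta^{-1/2}bx$. So if $m_B$ is
the multiplication for $C\subset B$, then
\begin{equation}\label{eq:murot}
\mu^\vee=\delta^{-1/2}m_B^*\otimes1_{H_0},\qquad
(\mu^\vee)^*\mu^\vee=\delta^{-1}\Ind(C\subset B).
\end{equation}
Here and below, self-adjoint elements of $Z(B)$ act on the left. They
commute with intertwiners and with rotation. We write $f\approx f'$ if
$\|f-f'\|\le K\varepsilon$.

\begin{lemma}\label{lem:tails}
Let $N\subset M$ have index $\delta^2$, and let $(C,N,B,M)$ be an
$\varepsilon$-commuting square with $\varepsilon$ small. Then there are
projections $1=z_0\ge z_1\ge\dots\ge z_{h-1}=0$ in $Z(B)$ and, for
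$0\le k\le h-2$, positive elements $s_k^-,s_k^+\in Z(B)z_k$, $B$-$Q$ bimodules
$H_{k+1}=z_{k+1}H_{k+1}$ and isometric intertwiners
\[
\alpha_k:z_kH_{k-1}\to H_kY,\qquad\beta_k:H_{k+1}\to H_kY
\]
with the following properties.
\begin{enumerate}
\item $\alpha_k\alpha_k^*+\beta_k\beta_k^*=1$, $s_k^-+s_k^+=\delta z_k$, and
$s_k^+$ has support $z_{k+1}$.
\item $s_0^-=\delta^{-1}\Ind(C\subset B)$ and $\alpha_0\approx\mu$.
\item For $k\le h-3$ we have $s_{k+1}^-s_k^+=z_{k+1}$ and
\[
\beta_k^\vee\approx\alpha_{k+1}(s_k^+)^{1/2},\qquad
\alpha_{k+1}^\vee\approx\beta_k(s_{k+1}^-)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Once $H_k$ is defined, let $\nu_k$ be the normal positive functional on
$Z(B)$ with $\nu_k(z)=\Dim(zH_k)$ for projections $z$. At stage $k$ of the
construction we shall have $z_k$, $H_k$, $\alpha_k$ and $s_k^-$ such that
$\nu_k$ is faithful on $Z(B)z_k$ and
\begin{equation}\label{eq:ind}
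(\alpha_k^\vee)^*\alpha_k^\vee\approx s_k^-,\qquad
\nu_{k-1}(zz_k)=\nu_k(zs_k^-)\quad\text{for }z\in Z(B).
\end{equation}
It is important that the second relation is exact.

Let $\alpha_0=\mu|\mu|^{-1}$ and define $s_0^-$ by (2). By Lemma \ref{lem:mu},
$\alpha_0$ is an isometry and $\alpha_0\approx\mu$. The first relation in
\eqref{eq:ind} follows from \eqref{eq:murot}. We have $\nu_0=\tau$, and the
second relation follows from \eqref{eq:dim} for $C\subset B$.

Suppose that stage $k$ has been reached. Let $H_{k+1}$ be the orthogonal
complement of the range of $\alpha_k$ in $H_kY$, and let $\beta_k$ be its
inclusion. Put $s_k^+=\delta z_k-s_k^-$. By \eqref{eq:Dim} and \eqref{eq:ind},
\begin{equation}\label{eq:nu}
\nu_{k+1}(z)=\delta\nu_k(z)-\nu_{k-1}(zz_k)=\nu_k(zs_k^+).
\end{equation}
Hence $s_k^+\ge0$, and so $\|s_k^\pm\|\le\delta$. By \eqref{eq:rot} and
\eqref{eq:ind},
\begin{equation}\label{eq:beta}
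(\beta_k^\vee)^*\beta_k^\vee=\Tr(1-\alpha_k\alpha_k^*)\approx s_k^+ .
\end{equation}
Let $q\le z_k$ be the spectral projection of $s_k^+\in Z(B)z_k$ for
$[0,1/4)$. For small $\varepsilon$,
\[
\|q\beta_k\|^2\le\delta\|q\beta_k^\vee\|^2\le2\Big(\frac14+K\varepsilon\Big)<1 .
\]
Since $\beta_k$ is an isometry, $qH_{k+1}=0$. Now \eqref{eq:nu} and the
faithfulness of $\nu_k$ give $qs_k^+=0$. Put $z_{k+1}=z_k-q$. Then
$H_{k+1}=z_{k+1}H_{k+1}$, the support of $s_k^+$ is $z_{k+1}$, and
$s_k^+\ge z_{k+1}/4$.

Let $s_{k+1}^-$ be the inverse of $s_k^+$ in $Z(B)z_{k+1}$. By
\eqref{eq:beta}, the intertwiner
\[
f=\beta_k^\vee(s_{k+1}^-)^{1/2}:z_{k+1}H_k\to H_{k+1}Y
\]
satisfies $f^*f\approx1$. So $\alpha_{k+1}=f|f|^{-1}$ is an isometry with
$\alpha_{k+1}\approx f$. This is the first estimate in (3), and its rotation
is the second. The second estimate implies
$(\alpha_{k+1}^\vee)^*\alpha_{k+1}^\vee\approx s_{k+1}^-$. By \eqref{eq:nu},
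$\nu_{k+1}$ is faithful on $Z(B)z_{k+1}$ and
$\nu_k(zz_{k+1})=\nu_{k+1}(zs_{k+1}^-)$. Thus we have reached stage $k+1$.

We do this for $k=0,\dots,h-2$. The number of steps depends only on
$\delta$, and hence so do all the constants. We have
$s_0^+\le\delta=[2]/[1]$. If $1\le k\le h-2$ and $s_{k-1}^+\le[k+1]/[k]$, then
\[
s_k^+=\delta z_k-s_k^-\le\Big(\delta-\frac{[k]}{[k+1]}\Big)z_k
=\frac{[k+2]}{[k+1]}z_k .
\]
Since $[h]=0$, it follows that $s_{h-2}^+=0$ and $z_{h-1}=0$.
\end{proof}

We now join the two lemmas. The elements $s_k^\pm$ serve as weights on a
tail attached to $C\subset B$, as in the description of Temperley--Lieb
modules by weighted graphs in De Commer--Yamashita \cite{DY}.

\begin{prop}\label{prop:main}
Let $N\subset M$ be an inclusion of tracial von Neumann algebras with
scalar index $\lambda<4$. There are constants $\varepsilon_0,K>0$, depending
only on $\lambda$, with the following property. If $(C,N,B,M)$ is an
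$\varepsilon$-commuting square with $\varepsilon\le\varepsilon_0$, then there is a
unitary $u\in C'\cap M$ such that $\|u-1\|\le K\varepsilon$ and
$(C,N,uBu^*,M)$ is a commuting square.
\end{prop}

\begin{proof}
Put $\delta=\lambda^{1/2}$ and apply Lemma \ref{lem:tails}. Let $B_k=Bz_k$ and
\[
D=C\oplus B_0\oplus\dots\oplus B_{h-2},\qquad
Z={}_CL^2(N)_N\oplus H_0\oplus\dots\oplus H_{h-2}.
\]
Letting $B_k$ act on $H_k$, we regard $Z$ as a $D$-$Q$ bimodule. Let $X$ be the
direct sum of the following $D$-$D$ bimodules:
\begin{align*}
X_{C,0}&={}_CL^2(B)_{B_0},& X_{0,C}&={}_{B_0}L^2(B)_C,\\
X_{k,k+1}&={}_{B_k}L^2(Bz_{k+1})_{B_{k+1}},&
X_{k+1,k}&={}_{B_{k+1}}L^2(Bz_{k+1})_{B_k}\qquad(0\le k\le h-3).
\end{align*}
Let $\iota_B:L^2(C)\to L^2(B)$ be the inclusion. Define $r_X:L^2(D)\to XX$ by
the components
\begin{align*}
\delta^{1/2}\iota_B&:L^2(C)\to X_{C,0}X_{0,C},&
\delta^{-1/2}m_B^*&:L^2(B_0)\to X_{0,C}X_{C,0},\\
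(s_k^+)^{1/2}&:L^2(B_k)\to X_{k,k+1}X_{k+1,k},&
(s_{k+1}^-)^{1/2}&:L^2(B_{k+1})\to X_{k+1,k}X_{k,k+1}.
\end{align*}
In the second line both targets are identified with $L^2(Bz_{k+1})$. We
have $r_X^*r_X=\delta$, because $\iota_B$ is an isometry,
$\delta^{-1}m_Bm_B^*=s_0^-$ and $s_k^-+s_k^+=\delta z_k$. The relation
$(r_X^*\otimes1)(1\otimes r_X)=1$ holds on $X_{C,0}$ and $X_{0,C}$ as for
\eqref{eq:Y}, and on the other summands because $s_{k+1}^-s_k^+=z_{k+1}$.
Hence $X$ is a $\delta$-duality.

The parts of $ZY$ and $XZ$ on which the summand $C$ acts are both equal to
${}_CL^2(M)_M$. The parts on which $B_k$ acts are $H_kY$ and
$z_kH_{k-1}\oplus H_{k+1}$. Define a unitary intertwiner $U:ZY\to XZ$ to be the
identity on the first part and $\xi\mapsto\alpha_k^*\xi\oplus\beta_k^*\xi$ on
$H_kY$. The two maps $Z\to XZY$ in the definition of $\eta(U)$ have the
following components, and no others.
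\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
\text{component}&(U\otimes1)(1\otimes r_Y)&(1\otimes U^*)(r_X\otimes1)\\ \hline
L^2(N)\to X_{C,0}H_0Y&x\mapsto\delta^{1/2}x&
x\mapsto\delta^{1/2}\alpha_0(1\otimes x)\\
H_0\to X_{0,C}L^2(N)Y&\alpha_0^\vee&\delta^{-1/2}m_B^*\otimes1\\
H_k\to X_{k,k+1}H_{k+1}Y&\beta_k^\vee&\alpha_{k+1}(s_k^+)^{1/2}\\
H_{k+1}\to X_{k+1,k}H_kY&\alpha_{k+1}^\vee&\beta_k(s_{k+1}^-)^{1/2}
\end{array}
\]
The two entries in each row differ by at most $K\varepsilon$. For the first
two rows this follows from $\alpha_0\approx\mu$ and \eqref{eq:murot}, and for
the last two from Lemma \ref{lem:tails}\,(3). So $\eta(U)\le K\varepsilon$. By
Lemma \ref{lem:connection} there is a unitary intertwiner $W$ with
$\eta(W)=0$ and $\|W-U\|\le K\varepsilon$.

The restriction of $W$ to ${}_CL^2(M)_M$ is left multiplication by a unitary
$v\in C'\cap M$, and $\|v-1\|\le K\varepsilon$. The restriction of $W^*$ to
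$H_{-1}$ is an isometric $B$-$N$ intertwiner
$\alpha:L^2(B)\otimes_CL^2(N)\to L^2(M)$. For $W$, the first row of the table
becomes the equality $vx=\alpha(1\otimes x)$ for $x\in N$. Hence
$\alpha(b\otimes x)=bvx$. As $\alpha$ preserves inner products,
\[
\tau(x^*v^*bv)=\langle b\otimes1,1\otimes x\rangle=\tau(x^*E_C(b)),
\qquad b\in B,\ x\in N .
\]
Thus $E_N(v^*bv)=E_C(b)$ lies in $C$, so $E_N$ and $E_C$ agree on $v^*Bv$.
Moreover $C=v^*Cv\subset v^*Bv$. The unitary $u=v^*$ has the required
properties.
\end{proof}

Together with Example \ref{ex:proj}, this gives our main theorem.

\begin{thm}\label{thm:main}
Let $N\subset M$ be an inclusion of type $\mathrm{II}_1$ factors with finite
index. Then the following are equivalent.
\begin{enumerate}
\item $[M:N]<4$.
\item There are $\varepsilon_0,K>0$ such that, for every
$\varepsilon$-commuting square $(C,N,B,M)$ with $\varepsilon\le\varepsilon_0$,
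there is a unitary $u\in C'\cap M$ with $\|u-1\|\le K\varepsilon$ for which
$(C,N,uBu^*,M)$ is a commuting square.
\item For every $\gamma>0$ there is $\varepsilon>0$ such that, for every
$\varepsilon$-commuting square $(C,N,B,M)$, there are subalgebras $\tilde N$ and
$\tilde B$ of $M$ in commuting position with $d(N,\tilde N)<\gamma$ and
$d(B,\tilde B)<\gamma$.
\end{enumerate}
If $[M:N]\ge4$, then {\rm(3)} fails already for $C=\mathbb C$ and
$B\cong\mathbb C^2$.
\end{thm}

\begin{proof}
Proposition \ref{prop:main} shows that (1) implies (2). Since
$d(B,uBu^*)\le2\|u-1\|$, (2) implies (3). Suppose that $[M:N]\ge4$, and let
$\gamma=\min\{\gamma_0,1/(8K_0)\}$. If (3) held, we could apply it to the
square of Example \ref{ex:proj} for a large $k$. By Lemma \ref{lem:chris},
$N$ and $vBv^*$ would be in commuting position for a unitary $v$ with
$\|v-1\|\le1/4$. That example shows that this is impossible.
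\end{proof}

\begin{rem}\upshape
The constants in (2) cannot be chosen independently of the index
$\lambda<4$. Indeed, for a fixed $k$, Example \ref{ex:proj} uses the
assumption on $\lambda$ only to know that $t_1,\dots,t_{k+1}<1/2$. This
remains true for $\lambda$ slightly less than $4$, and $\varepsilon_k$ depends
continuously on $\lambda$.
\end{rem}

We return to matrix algebras and to the question of \cite{RWW}. Recall
that the index of a subalgebra of a full matrix algebra is the dimension
of its commutant. The first part below answers the question. The second
part shows that, among almost commuting squares, the index in the
counterexample is the least possible.

\begin{cor}\label{cor:matrix}
There are absolute constants $\gamma,\varepsilon_0,K>0$ with the following
properties.
\begin{enumerate}
\item For every $n\ge10$ there are subfactors $A\cong M_n(\mathbb C)$ and
$B\cong M_2(\mathbb C)$ of $M_{2n}(\mathbb C)$ such that
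\[
\|E_AE_B-E_{\mathbb C}\|_{\cb}\le\frac9n,\qquad
\|E_AE_B-E_BE_A\|_{\cb}\le\frac{18}n,
\]
and $E_{\tilde A}E_{\tilde B}\ne E_{\tilde B}E_{\tilde A}$ for all subalgebras
$\tilde A$ and $\tilde B$ with $d(A,\tilde A)<\gamma$ and $d(B,\tilde B)<\gamma$.
\item For any $n$, let $(C,A,B,M_n(\mathbb C))$ be an $\varepsilon$-commuting
square with $\dim A'\le3$ and $\varepsilon\le\varepsilon_0$. Then
$(C,A,uBu^*,M_n(\mathbb C))$ is a commuting square for a unitary $u\in C'$
with $\|u-1\|\le K\varepsilon$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), combine Example \ref{ex:spin} with Lemma \ref{lem:chris}, taking
$\gamma=\min\{\gamma_0,1/(16K_0)\}$. For (2), apply Proposition
\ref{prop:main} with $\lambda=1,2,3$.
\end{proof}

Finally, an almost commuting square already puts an exact restriction on
the index of its lower side. For an exact square with $C=\mathbb C$ and
$B=\mathbb C^2$, this is the restriction on relative dimensions in
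\cite{Popa2}.

\begin{cor}
Let $N\subset M$ have index $4\cos^2(\pi/h)$, and let $(C,N,B,M)$ be an
$\varepsilon$-commuting square. If $\varepsilon$ is less than a positive constant
depending only on $h$, then the spectrum of $\Ind(C\subset B)$ is contained
in
\[
\Big\{\,2\cos(\pi/h)\,\frac{\sin((l+1)\pi/h)}{\sin(l\pi/h)}
\ \Big|\ l=1,\dots,h-2\,\Big\}.
\]
\end{cor}

\begin{proof}
We use Lemma \ref{lem:tails}. The projections $z_{l-1}-z_l$ for
$1\le l\le h-1$ add up to $1$. On $z_{l-1}-z_l$ we have $s_{l-1}^+=0$, and so
$s_{l-1}^-=\delta=[2]/[1]$. There the relation $s_k^-=\delta-1/s_{k+1}^-$ holds
for $k<l-1$, and it gives $s_0^-=[l+1]/[l]$. Now
$\Ind(C\subset B)=\delta s_0^-$. The value $l=h-1$ does not occur, since
$[h]=0$ and the index is at least $1$.
\end{proof}

\end{document}
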